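# Breakup Laws for Shearless Meanders and Outer Tori in the Standard Nontwist Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The breakup of shearless tori with winding number $[0,1,N,1,1,\ldots]$ in the standard nontwist map has been located numerically for $N=11$. Here it is located by proof for all large $N$, with existence and nonexistence bounds that match asymptotically. The central meander breaks at $b\sim(2^{5/4}\pi/3)N^{-3/4}$. The outer tori survive up to $b$ of order $(\ln N)^{-3/2}$, again with an explicit constant. The two breakups therefore occur in the opposite order to that found at $N=11$. We also show that the rescaled return map around an outer torus converges to the standard nontwist map itself.

**The most robust transport barriers of nontwist maps are usually shearless tori. Some of them are folded, and some lack the symmetry of the map. Their destruction has been studied one winding number at a time, by computer. We derive formulas for the breakup of both kinds along an infinite family of winding numbers.**

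## I. Introduction

The standard nontwist map (SNM) [1] is
$$y'=y-b\sin2\pi x,\qquad x'=x+a(1-y'^2),\qquad (x,y)\in\mathbb T\times\mathbb R,$$
with $a,b>0$. It commutes with $S(x,y)=(x+\tfrac12,-y)$. A shearless torus is *central* if it is $S$-invariant and *outer* otherwise. It is a *meander* if it is not a graph over $x$. The Appendix contains the definitions.

The breakup of the central golden torus was computed in Ref. [2], and multiple shearless tori were observed in Refs. [3,4]. Fuchss, Wurm, Apte and Morrison [5] applied Greene's criterion to the winding number $[0,1,11,1,1,\ldots]$. They found that the central meander breaks near $(a,b)=(1.0645,0.2094)$ and the outer tori near $(0.9758,0.1879)$. They saw no residue cycle for the outer tori, and asked whether a change of coordinates might relate these tori to the symmetric golden case.

Rigorous work has mostly concerned existence. KAM theorems for shearless tori are proved in Refs. [6,7]. Simó [8] obtained meanders from an interpolating Hamiltonian, and individual meanders have been validated by computer [9]. General existence theorems for meanders appeared recently [10–12]. In the other direction, there are computer-assisted proofs of diffusion in the SNM [13]. We know of no earlier result that bounds the breakup of either kind of torus from both sides with matching asymptotics.

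Fix a Diophantine $g\in(0,1)$ and let
$$\omega_N=1-\frac1{N+1+g}.$$
For $g=(\sqrt5-1)/2$ this is $[0,1,N,1,1,\ldots]$. Let $b_m(N)$ and $b_o(N)$ be the breakup values of the central meander and of the outer tori near the $1/1$ resonance, as defined after Theorems 1 and 2. We prove that, as $N\to\infty$,
$$b_m(N)=\frac{2^{5/4}\pi}{3}\,N^{-3/4}\left[1-\frac{3\sqrt6}{4\pi}\,\frac{\ln N}{\sqrt N}+O\!\left(N^{-1/2}\right)\right],\tag{1}$$
$$b_o(N)=\frac1{\sqrt{2\pi}}\left[\frac{4\pi\sigma_o}{13\ln N-9\ln\ln N+O(1)}\right]^{3/2},\qquad \sigma_o=\frac{\sqrt\pi\,\Gamma(2/3)}{6^{2/3}\,\Gamma(7/6)}.\tag{2}$$
The nonexistence statements cover invariant circles of any shape and regularity, and they do not assume Greene's criterion.

The method is a reduction to a separatrix map, in the tradition of Chirikov and Treschev [14]. It needs the exact size of an exponentially small splitting. Upper bounds for such splittings are due to Fontich and Simó [15], and asymptotic formulas are known for twist maps of standard type [16,17]. We prove the formula needed here, including the fact that its constant is not zero.

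Section II sets up the reduction and two criteria. Sections III and IV treat the meander and the outer tori. Section V proves the splitting formula, and Sec. VI lists what remains open.

## II. Background

### A. Parameter space near the 1/1 resonance

Put
$$h=(2\pi ab^2)^{1/3},\qquad \mu=\frac{2\pi(a-1)}h,\qquad \theta=2\pi x,\qquad Y=\frac{hy}b-\frac h2\sin\theta .$$
After one full turn per step is subtracted from $\theta$, the SNM becomes the map $F$ given by
$$Y_1=Y-\tfrac h2\sin\theta,\qquad \theta'=\theta+h(\mu-Y_1^2),\qquad Y'=Y_1-\tfrac h2\sin\theta'.$$
On a circle with winding number $\omega<1$, the angle $\theta$ decreases by $2\pi$ in a mean number of steps
$$n=1/(1-\omega).$$

The map $F$ is exact and area-preserving. It commutes with $S(\theta,Y)=(\theta+\pi,-Y)$ and is reversed by $R(\theta,Y)=(-\theta,Y)$. Changing $h$ to $-h$ inverts it. Up to $O(h^3)$ it is the time-$h$ map of
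$$\dot\theta=\mu-Y^2,\qquad \dot Y=-\sin\theta,\qquad H=\tfrac13Y^3-\mu Y+\cos\theta .$$

Throughout, $h$ is small and $o(1)$ refers to $h\to0$. The letters $C$ and $c$ denote large and small positive constants, and $\asymp$ means equality up to such factors. Two values $\mu_0$ of $\mu$ matter.

**Case m (reconnection).** Here $\mu_0=(3/2)^{2/3}$. The saddles $A=(0,\sqrt\mu)$ and $B=SA$ have energies $\pm(1-\frac23\mu^{3/2})$, which vanish at $\mu_0$. Their exponent at $\mu_0$ is $\lambda=12^{1/6}$. On the level $H=0$,
$$\theta=\pi-3\varphi,\qquad Y=2\sqrt{\mu_0}\cos\varphi,\qquad \dot\varphi=\tfrac13\mu_0(4\cos^2\varphi-1).$$
The solution $\tan\varphi=\sqrt3\tanh(\lambda t/2)$ is homoclinic to $A$ and changes $\theta$ by $-2\pi$. The solution $\cot\varphi=\tanh(\lambda t/2)/\sqrt3$ is heteroclinic and changes $\theta$ by $+\pi$. Their $S$-images are the other two connections.

Singularities occur where $\tan\varphi=\pm i$. For the homoclinic connections the nearest ones are at $t=\pm i\sigma$, where
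$$\sigma=\sigma_m=\pi/(3\lambda).$$
For the heteroclinic connections they are at $\pm2i\sigma$.

**Case o (collision).** Here $\mu_0=0$, and $A$ denotes the point $(0,0)$. At $\mu=0$ it is a parabolic equilibrium, with a homoclinic orbit on the level $H=1$:
$$Y=\frac{6^{1/3}}\zeta,\qquad t=\frac{6^{1/3}}2\int_1^\zeta\frac{u\,du}{\sqrt{u^3-1}}.$$
The point $\zeta=0$ corresponds to $t=i\sigma$ with $\sigma=\sigma_o$.

This Schwarz–Christoffel integral maps the sector $0<\arg\zeta<2\pi/3$ onto a polygon. Its sides are the positive real axis, the segment $[0,i\sigma]$, a segment of length $\sigma$ in the direction $e^{5\pi i/6}$, and a ray in the direction $e^{\pi i/3}$. The polygon contains the half-strip $\operatorname{Re}t>0$, $0<\operatorname{Im}t<3\sigma/2$. Reflection gives the other quadrants.

In either case, let $\gamma(t)$ be the homoclinic orbit of $A$ with $\theta(0)=\pi$. It has the following properties.

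* It is holomorphic for $|\operatorname{Im}t|<\sigma$.
* For some $d_0>0$ it continues to $\{\operatorname{Re}t\le0,\ |\operatorname{Im}t|\le\sigma+d_0\}\setminus\{\pm i\sigma\}$, where it tends to $A$ as $\operatorname{Re}t\to-\infty$.
* On the segment $(-i\sigma,i\sigma)$, $Y$ is positive, and it tends to $\infty$ at the ends.

### B. Charts along the separatrices

The first lemma localizes the averaging theorem of Ref. [18]. The use of finite differences follows Gelfreich and Vieiro. Localization makes the exponent arbitrarily large.

**Lemma 1.** *For every $L$ there are a complex neighborhood $U$ of $(A,\mu_0)$, independent of $h$, and a real analytic, $R$-invariant function $\mathcal H=H+O(h^2)$ on $U$ whose time-$h$ map is $F+O(e^{-L/h})$. Equilibria of $H$ are critical points of $\mathcal H$. In case o, the quadratic part of $\mathcal H$ at $\mu=0$ is $-\theta^2/2$.*

*Proof.* Treat $\mu$ as a third coordinate. Write $F$ formally as the time-one map of $\sum h^jZ_j$. Then $Z_j$ is the coefficient of $h^j$ in
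$$\sum_{k=1}^j\frac{(-1)^{k-1}}k(F^*-1)^k\,\mathrm{id}.$$
The $Z_j$ are Hamiltonian and reversible, vanish at equilibria, and are zero for even $j$. In case o, the logarithm of $DF(A)$ at $\mu=0$ is linear in $h$, which gives the last assertion.

Fix $t_1=4eL$. The point $(A,\mu_0)$ is fixed for every complex $h$. Hence there is a ball around it, independent of $j$, whose first $j$ iterates stay within distance $1$ of it when $|h|\le t_1/j$. On this ball Cauchy's estimate gives $|Z_j|\le2(2j/t_1)^j$.

For $|h|\le t_1/(4m)$ the sum $\sum_{j\le m}h^jZ_j$ is therefore $O(1/m)$. On a ball of half the radius, its time-one map differs from $F$ by a bounded function that vanishes to order $m+1$ at $h=0$. By the Schwarz lemma the difference is $O((4mh/t_1)^{m+1})$. Take $m=\lfloor L/h\rfloor$. The terms with $3\le j\le m$ then sum to $O(h^3)$. ∎

We call an error *negligible* if it is $O(e^{-L'/h})$ together with its derivatives up to order $k_0$, where $L'$ and $k_0$ can be prescribed freely before $U$ is chosen. We fix them large enough for all uses below.

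Let $E=\mathcal H-\mathcal H(A)$. Choose $t_0$ so large that each outgoing connection of $A$ lies well inside $U$ for $\operatorname{Re}t\le1-t_0$, within the strips described above. The nearby trajectories of $\mathcal H$ form a flow box $\Psi(t,E)$, with $\operatorname{Re}t$ near $-t_0$. With $k=\lfloor t_0/h\rfloor$, define the *outgoing chart*
$$\Phi^-(\xi,E)=F^k\Psi(h\xi-hk,E).$$
We call $\xi$ the *phase*. We choose the origin of time so that $\xi=0$ lies on $\theta=\pi$ for a homoclinic connection, and on $\theta=\pi/2$ for a heteroclinic one.

This chart is real analytic and has constant Jacobian. On closed substrips free of singularities, it is $O(h^2)$-close to the flow box of $H$, and it conjugates $F$ to $\xi\mapsto\xi+1$ up to a negligible error.

The *incoming charts* of $A$ are $\Phi^+(\xi,E)=R\Phi^-(-\xi,E)$. The charts of $B$ are the $S$-images of those of $A$. The middle of each connection is thus covered by one outgoing and one incoming chart.

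**Proposition 2.** *There is an absolute constant $\Theta>0$ such that the following holds with*
$$\varepsilon=\Theta h^{-3/2}e^{-2\pi\sigma/h}.$$
*On a heteroclinic connection, the change from the outgoing to the incoming chart is*
$$\xi\mapsto\xi+O(\varepsilon^{3/2}),\qquad E\mapsto-2\delta-E+O(\varepsilon^{3/2}),\tag{3}$$
*where $\delta=1-\frac23\mu^{3/2}+O(h^2)$ is analytic in $\mu$. Let $\mu_*$ be the zero of $\delta$ in case m, and let $\mu_*=0$ in case o. On a homoclinic connection the change is*
$$\xi\mapsto\xi+O(\varepsilon^{9/10}),\qquad E\mapsto E\pm\varepsilon\big(\sin2\pi\xi+o(1)\big)+O\big((|E|+|\mu-\mu_*|)\,\varepsilon^{9/10}\big).\tag{4}$$
*The estimates hold for bounded complex $\xi$ and for $(E,\mu)$ in a fixed complex neighborhood of $(0,\mu_0)$.*

We call (4) the *kick*. The proof is in Sec. V and uses nothing from the intervening sections.

### C. Passage near the fixed points

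A trajectory of $\mathcal H$ that passes $A$ joins an incoming flow box to an outgoing one. Their time coordinates differ by a constant $T(E)$, the passage time.

In case m, label homoclinic branches by 1 and heteroclinic branches by 2. A passage keeps the label if $E>0$ and switches it if $E<0$. The analytic Morse lemma gives coordinates in which $E$ is the product of the two coordinates. Integrating the Taylor series of the area form along the hyperbolas gives
$$T_{ij}(E)=\alpha(E,\mu)\ln\frac1{|E|}+\beta_{ij}(E,\mu),\qquad \alpha=\frac1\lambda+O(|E|+|\delta|+h^2).\tag{5}$$
Here $\alpha$ and $\beta_{ij}$ are analytic and bounded uniformly in $h$. Reversibility gives $T_{12}=T_{21}$.

In case o, let $\mu\le0$ and $r=(E^2+|\mu|^3)^{1/12}$. Give $\theta,Y,\mu$ the weights $3,2,4$. By Lemma 1, $\mathcal H-\mathcal H(A)$ equals $Y^3/3-\mu Y-\theta^2/2$, up to terms of higher weight and $O(h^2)$ changes in these coefficients. Rescaling gives, as $r,h\to0$,
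$$T(E,\mu)=r^{-1}\big[T_0(E/r^6,\mu/r^4)+o(1)\big],\qquad T_0(E,\mu)=\sqrt2\int_{Y_0}^\infty\frac{dY}{\sqrt p}.\tag{6}$$
Here $p=Y^3/3-\mu Y-E$, and $Y_0$ is its real root. Indeed, the part of the trajectory with $Y\ge Cr^2$ contributes $O(C^{-1/2})$ to $rT$, and the rest converges. The convergence is uniform on a complex neighborhood of the arc $r=1$, $\mu\le0$, so (6) may be differentiated.

The elliptic integral $T_0$ satisfies the Picard–Fuchs equation
$$\partial_E\Big[\big(E^2-\tfrac49\mu^3\big)\partial_ET_0\Big]+\tfrac5{36}T_0=0.\tag{7}$$
To check this, write $T_0$ as an integral around the cut $[Y_0,\infty)$. The operator in (7) sends $p^{-1/2}$ to $\partial_Y(Qp^{-3/2})$, where $Q=-\frac5{54}Y^4+\frac7{18}\mu Y^2+\frac19EY-\frac29\mu^2$.

**Lemma 3.** *Let $E$ and $\mu-\mu_0$ be real and small. Assume $|E|\ge\varepsilon^2$ in case m. In case o, assume $\mu\le0$ and $|E|+|\mu|\ge\varepsilon^2$. Then*
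$$F^j\Phi^+(\xi,E)=\Phi^-\big(\xi+j-T(E)/h,\;E\big)$$
*up to a negligible error, whenever both phases are bounded.*

*Proof.* Along the trajectory of $\mathcal H$, the number of steps and $1/|\nabla\mathcal H|$ are at most $e^{C/h}$, with $C$ independent of $U$. In the frame formed by the Hamiltonian vector field and $\nabla\mathcal H/|\nabla\mathcal H|^2$, the linearized flow is a shear of rate $O(|\nabla\mathcal H|^{-2})$. So some $\Lambda=e^{C'/h}$ bounds both the number of steps and the derivative of the flow between any two points of the trajectory, including the derivative in $\mu$.

Start an orbit of $F$ and an orbit of the flow at the same complex point, within $\Lambda^{-5}$ of the initial point. Let $L$ be large. By variation of constants and induction on the steps, both stay within $2\Lambda^{-4}$ of the trajectory, and within $O(\Lambda^2e^{-L/h})$ of each other. Cauchy's estimates finish the proof. ∎

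Call $0$ a *critical energy*, and in case m also $-2\delta$. Suppose $E$ is at least $\varepsilon/100$ away from the critical energies. By (3), (5) and Lemma 3, the *flight* from an incoming homoclinic chart to the next outgoing homoclinic chart is
$$(\xi,E)\mapsto\big(\xi+j-\tau(E)+o(1),\;E^\sharp+o(\varepsilon)\big).\tag{8}$$
In case o, $\tau=T/h$ and $E^\sharp=E$. In case m there are three routes:

| Route | Energy | Saddles passed | $h\tau(E)$ | $E^\sharp$ | Change in $\theta$ |
|---|---|---|---|---|---|
| 1 | $E>0$ | $A$ | $T_{11}(E)$ | $E$ | $-2\pi$ |
| 2 | $-2\delta<E<0$ | $A,B$ | $T_{12}(E)+T_{12}(-2\delta-E)$ | $-2\delta-E$ | $-\pi$ |
| 3 | $E<\min(0,-2\delta)$ | $A,B,A$ | $2T_{12}(E)+T_{22}(-2\delta-E)$ | $E$ | $0$ |

The same holds with $A$ and $B$ exchanged.

### D. Criteria for existence and breakup

By cutting off a generating function, we can change an outgoing chart negligibly so that it conjugates $F$ exactly to the unit shift near $\xi=0$. The new chart is $C^\infty$ and has the same Jacobian. Taking $\xi$ modulo $1$, one full revolution then defines an area-preserving *return map* $G$ of an annulus.

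The map $G$ is exact. Indeed, $F^*(Y\,d\theta)-Y\,d\theta$ is the differential of a function on the cylinder, and the flux of $G$ is a telescoping sum of values of that function.

Use the lift of $G$ given by the flight formulas with $j$ omitted. If $G\circ K=K(\cdot-n)$, the iterates $F^j\Phi^-(K(\vartheta-j))$ fit together into a smooth curve. It closes when $\vartheta$ has increased by $n$, and $F$ acts on it by $\vartheta\mapsto\vartheta+1$. For irrational $n$ it is embedded, since a self-intersection would make this curve of degree $-1$ a multiple cover. It is thus a torus with winding number $1-1/n$. It is shearless exactly when $K$ is.

We use two published theorems.

* **Moser [19].** Let $f'\ne0$ and $0<\eta\le1$. An exact area-preserving map $(\xi,u)\mapsto(\xi+\xi_0+\eta[f(u)+f_1],\,u+\eta f_2)$ has an invariant circle in any given subannulus, provided $f_1,f_2$ are small in a fixed $C^k$ norm. The smallness is uniform in $\xi_0$ and $\eta$.
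* **Hamilton [20, Part III, Theorem 3.3.1].** Let $\mathcal A(f,z)$ be smooth and tame, with $\mathcal A(f_0,z_0)=0$. Suppose $D_f\mathcal A$ has a smooth tame right inverse, up to a smooth tame error that is bilinear in $\mathcal A(f,z)$ and the right-hand side. Then $\mathcal A=0$ has a smooth tame solution $f(z)$ near $(f_0,z_0)$.

The existence criterion is a smooth version of the nontwist KAM theorems of Refs. [6,7], and is proved by the method of Ref. [7].

**Lemma 4.** *There is $p_0>0$ with the following property. Let $G_\nu$ be a smooth family of exact area-preserving maps, sufficiently close in a fixed $C^k$ norm to*
$$G^0_\nu(\xi,u)=(\xi-g+\nu\pm u^2,\;u),\qquad |u|\le2,\ |\nu|\le1 .$$
*Then there is a smooth family of tori $K_p$, $|p|\le p_0$, close to the circles $u=p$, with $G_{\nu(p)}\circ K_p=K_p(\cdot-g)$. Exactly one of them is shearless, and it depends continuously on $G$.*

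*Proof.* Parametrize $G$ by a generating function. We solve
$$\mathcal A=\Big(G_\nu\circ K-K(\cdot-g)-(0,\kappa),\ \langle K_2\rangle-p\Big)=0$$
for $(K,\nu,\kappa)$, where $\langle\cdot\rangle$ is the mean. Use the unimodular frame $K'$, $(0,1/K_1')$. Differentiating $\mathcal A$ along the curve and using $\det DG=1$ shows that, in this frame, $DG=\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ up to terms linear in $\mathcal A'$.

Without those terms, the linearized problem is a triangular pair of difference equations over the Diophantine rotation. They have tame solutions once two mean values vanish. Together with the normalization, this gives three scalar conditions on the variations of $\nu$ and $\kappa$ and on the mean of the second component. At $G^0$ and $p=0$ their matrix is diagonal with entries $\pm1$. Hamilton's theorem applies, and exactness forces $\kappa=0$.

For $G^0$ the solution must be $u=p$, $\nu=\mp p^2$. So for nearby $G$ the function $\nu(p)$ has exactly one critical point, which is nondegenerate.

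Add a multiple of $K'$ to the second frame vector to make $m$ constant. Differentiate the invariance equation in $p$ and average its first component in this frame. The result is $c_1m+c_2\nu'(p)=0$, with $c_1,c_2$ close to $1$. Hence $m=0$ exactly when $\nu'(p)=0$. ∎

The shearless torus sits at a fold of $\nu(p)$. It is therefore the collision of two tori with equal winding number, as in Ref. [5].

The breakup criterion is a horseshoe-type covering argument. A *window* is an energy interval of length $\varepsilon/100$, at distance at least $\varepsilon/100$ from the critical energies. It is *good* if the oscillation of $\tau$ on it is at least $10$. Every interval of length $\varepsilon/4$ contains a window.

**Lemma 5.** *Work in the range $|E|+|\mu-\mu_*|\le\varepsilon^{1/2}$. Let an invariant circle $\Gamma$ pass through a homoclinic chart at energy $E_0$. After replacing $\Gamma$ by $R\Gamma$ if necessary, there is an interval $I$ of length $\varepsilon/4$, within $2\varepsilon$ of $E_0$, with the following property.*

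*Let $J_0\subset I,\ J_1,J_2,\ldots$ be good windows, each $J_{k+1}$ contained in the $\varepsilon/2$-neighborhood of $J_k^\sharp$. Then some orbit on $\Gamma$ starts its $k$th flight with energy in $J_k$, for every $k$.*

Note that $R\Gamma$ is invariant and has the same winding number as $\Gamma$.

*Proof.* In this range the kick is $\pm\varepsilon\sin2\pi\xi+o(\varepsilon)$. Follow $\Gamma$ from the given point, which we may take to have $|\xi|\le1$. While the phase changes by $1$, the difference between incoming and outgoing energy oscillates by $(2-o(1))\varepsilon$. So one of these energies changes by $\varepsilon/4$ first. Since $R$ exchanges the two charts, we may assume it is the incoming one. We obtain an arc with $|\xi|\le3$ whose energies cover an interval $I$ as stated.

Now suppose an arc of $\Gamma$ in an incoming chart has $|\xi|\le3$ and covers a good window $J$. Take a subarc whose energy range is exactly $J$. On it $\xi-\tau(E)$ oscillates by at least $4$. Take a further subarc on which this quantity ranges over an interval of length $1$.

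By (8), a single iterate $F^j$ carries this subarc into the next outgoing chart. Its energies are then within $o(\varepsilon)$ of $J^\sharp$, and its phases fill a period up to $o(1)$. After the kick it has $|\xi|\le3$ and covers the $\varepsilon/2$-neighborhood of $J^\sharp$.

Induction gives nested compact subarcs of the first arc. Any point in their intersection has the required orbit. ∎

## III. Breakup of the central shearless meander

### A. Critical parameter values

With $\lambda=12^{1/6}$, let
$$n_m(h)=\frac{8\pi^2}{3\lambda^2h^2}-\frac8{\lambda h}\ln\frac1h .$$

**Theorem 1.** *There are $h_0,C>0$, depending only on $g$, such that for $0<h\le h_0$:*

*(a) If $C/h\le N\le n_m(h)-C/h$, then for some $\mu\in(0,2)$ the SNM has a central shearless meander with winding number $\omega_N$.*

*(b) If $N\ge n_m(h)+C/h$, then for no $\mu\in[-2,2]$ does it have an invariant circle that is $S$-invariant and has winding number $\omega_N$.*

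Define $b_m(N)$ as the supremum of $b$ over the parameters with $h\le h_0$ and $|\mu|\le2$ at which such a meander exists. Solving $N=n_m(h)+O(1/h)$ gives
$$\lambda h=\pi\sqrt{\frac8{3N}}\left[1-\frac{\sqrt{3/2}}\pi\,\frac{\ln N}{\sqrt N}+O(N^{-1/2})\right].$$
Since $b=h^{3/2}(2\pi)^{-1/2}(1+O(h))$, Eq. (1) follows.

For the proof we are in case m. Put $\rho=\varepsilon h^{-1/2}$, so that
$$n_m(h)=\frac4{\lambda h}\ln\frac1\rho+O(1/h).\tag{9}$$

### B. Existence below the threshold

Let $C_1\rho\le\delta\le\delta_0$, with $C_1$ large and $\delta_0$ small. Near the middle of route 2 set
$$E=-\delta+wu,\qquad w^2=\frac h{2T_{12}''(-\delta)}\asymp h\delta^2 .$$
A flight sends $u$ to $-u$. By (5),
$$\tau=\frac{2T_{12}(-\delta)}h+\frac{u^2}2+O(h).$$
By (4), each kick changes $u$ by $O(\rho/\delta)+o(1)$.

Let $n=N+1+g$, and define $\nu$ by $4T_{12}(-\delta)/h=n-\nu$. By (5),
$$4T_{12}(-\delta)=\frac4\lambda\ln\frac1\delta+O(1).$$
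So by (9), the hypothesis of (a) lets us solve for $\delta$ in the stated range. A bounded complex change of $\nu$ multiplies $\delta$ by $1+O(h)$.

These estimates hold for bounded complex $\xi,u,\nu$, and hence also for derivatives. The errors from (3) are $O(\varepsilon^{1/2})$ times powers of $1/h$ in any fixed real $C^k$ norm. A revolution consists of two kicks and two flights. Therefore, in that norm,
$$G_\nu(\xi,u)=(\xi-n+\nu-u^2,\;u)+O(\rho/\delta)+o(1).\tag{10}$$
For $C_1$ large, Lemma 4 gives tori $\Gamma_p$ of $F$ with winding number $\omega_N$.

The torus $S\Gamma_p$ is invariant under the same map as $\Gamma_p$, and it crosses the chart of $A$ near $u=-p$. The two tori are in opposite order at $p=p_0$ and at $p=-p_0$, so they intersect for some $p$. All orbits on them are dense, so they then coincide. This torus is central, and hence shearless (see the Appendix).

It contains an arc that follows the homoclinic connection of $A$, and also the $S$-image of that arc. These arcs cross $\theta=\pi/2$ at $Y>0$ and $Y<0$ respectively. So the torus is not a graph. This proves (a).

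### C. Nonexistence above the threshold

Let $\Gamma$ be an invariant circle with $S\Gamma=\Gamma$ and $\omega<1$. We show that
$$nh\le\frac4\lambda\ln\frac1\rho+C.\tag{11}$$
By (9), this proves (b).

We use a trapping remark. Suppose an invariant circle $\Gamma_+$ is disjoint from $S\Gamma_+$. Then $\Gamma$ meets the closed invariant annulus between them, because $S$ exchanges the two remaining pieces of the cylinder.

**Step 1: $\mu$ bounded away from $\mu_0$.** The $S$-invariant component of $\{H=0\}$ is a regular closed orbit. The period is analytic on the band of closed orbits around it, and it is not constant. For $\mu\ge0$ it diverges at the edge of the band, and for $\mu<0$ it tends to $0$ as $|Y|\to\infty$.

So there are nearby levels with nonzero twist, and Moser's theorem gives a circle $\Gamma_+$ close to one of them. Every orbit in the trapping annulus makes a revolution in $O(1/h)$ steps. By compactness in $\mu$, we get $nh\le C$.

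**Step 2: $C_1\rho\le|\delta|\le\delta_0$.** If $\delta>0$, Moser's theorem applied to (10) gives $\Gamma_+$ near $u=1$. Orbits in the trapping annulus have $|u|\le2$. Hence $nh=4T_{12}(-\delta)+O(h)$, which gives (11).

If $\delta<0$, orbits with $E$ near $|\delta|$ follow the cycle of the two heteroclinic connections. Use a heteroclinic chart and the same scaling, with $T_{22}$ in place of $2T_{12}$. The return map again has the form (10), now without kicks. Trapped orbits follow this cycle forever, so they have $\omega>1$. This case is therefore impossible.

**Step 3: $|\delta|\le C_1\rho$.** We first find a point of $\Gamma$ in a homoclinic chart with $E=O(\rho)$.

The circle $\Gamma$ contains neither $A$ nor $B$. It separates them, since $S$ exchanges its two sides. So it meets a path that runs from $A$ to $B$ along the heteroclinic connection at energies $O(\rho)$. Follow the orbit of an intersection point.

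This orbit cannot stay near a saddle forever, since $\omega\ne1$. Each passage changes $E$ by $O(\varepsilon^2)$, because the proof of Lemma 3 applies from the first moment at which $|E|>\varepsilon^2$. While the orbit follows the heteroclinic cycle, each energy is at least $-o(\varepsilon)$, and consecutive energies sum to $-2\delta+o(\varepsilon)$. They therefore remain $O(\rho)$. Since $\omega<1$, the orbit eventually leaves the cycle and enters a homoclinic chart, with $E=O(\rho)$.

Put $V=|E+\delta|$. All three routes preserve $V$. Suppose that $\delta\ge c\rho$, and that the orbit starts all later flights with $V\le\delta/2$. Then it always takes route 2, and (5) gives (11).

Otherwise $\Gamma$ has a point in a homoclinic chart with $V\le C_2\rho$, and with either $\delta<c\rho$ or $V>\delta/2$. We may take $C_2>C_1+1$. For small $c$, every window with $V\le3C_2\rho$ is good, provided $\delta<c\rho$ or $V\ge\delta/4$ on it. This follows from (5):

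* On routes 1 and 3, all terms of $\tau'$ have the same sign, and $|\tau'|\ge c'/(h\rho)$. The oscillation is at least of order $h^{-1/2}$.
* On route 2, $\tau'(-\delta)=0$ and $\tau''\ge c'/(h\delta^2)$. The oscillation is at least of order $(\rho/\delta)^2$, which suffices if $\delta<c\rho$. Where $V\ge\delta/4$, it is at least of order $\varepsilon/(h\delta)\ge h^{-1/2}/C_1$.

Apply Lemma 5 to a sequence of windows along which $V$ increases to about $2C_2\rho$, after which the same window is repeated. The resulting orbit eventually takes route 1 forever or route 3 forever. Route 3 would give $\omega=1$. Route 1 gives $nh\le\lambda^{-1}\ln(1/\rho)+C$. All orbits on an invariant circle have the same winding number, so (11) holds. ∎

## IV. Breakup of the outer shearless tori

### A. Critical parameter values

Let
$$n_o(h)=h^{-9/13}\exp\frac{4\pi\sigma_o}{13h}.$$

**Theorem 2.** *There are $h_0,C>0$, depending only on $g$, such that for $0<h\le h_0$:*

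*(a) If $C/h\le N\le n_o(h)/C$, then for some $a\in(0,1)$ the SNM has two outer shearless tori with winding number $\omega_N$, exchanged by $S$.*

*(b) If $N\ge Cn_o(h)$, then for no $a\in(0,1]$ does it have any invariant circle with winding number $\omega_N$.*

Define $b_o(N)$ as the supremum of $b$ over the parameters with $h\le h_0$ and $0<a\le1$ at which such outer tori exist. Always $\omega\le a$, so $a=1+O(1/N)$ at these parameters. Taking logarithms in $N\asymp n_o(h)$ gives Eq. (2).

For the proof we are in case o. We need two consequences of (7) and $T_0>0$.

1. For $\mu<0$ the bracket in (7) is strictly decreasing in $E$, and $T_0\to0$ as $|E|\to\infty$. So $T_0(\cdot,\mu)$ has exactly one critical point, a nondegenerate maximum.
2. The derivatives $\partial_ET_0$ and $\partial_E^2T_0$ never vanish together on the arc $r=1$, $\mu\le0$.

### B. Existence below the threshold

By (6), $T$ has a nondegenerate maximum $T_1(\mu)\asymp|\mu|^{-1/4}$ at some $E_1(\mu)=O(|\mu|^{3/2})$. Let $n=N+1+g$. Since $nh$ is large, the equation $T_1(\mu)/h=n-\nu$ determines $\mu<0$ as an analytic function of $\nu$, with $r\asymp1/(nh)$. Set
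$$E=E_1+wu,\qquad w^2=\frac{2h}{|\partial_E^2T(E_1)|}\asymp hr^{13}\asymp h^{-12}n^{-13}.$$
Then $w/r^6\asymp n^{-1/2}$, and
$$\tau=n-\nu-u^2+O(n^{-1/2}),\qquad \frac\varepsilon w\asymp\Big(\frac n{n_o}\Big)^{13/2}.\tag{12}$$

The last term in (4) changes $u$ by $O(\varepsilon^{9/10}h^{-1/2}r^{-5/2})$. This is $o(1)$ when $n=O(n_o)$, because then $r^{-5/2}=O(\varepsilon^{-5/13})$. Hence, in any fixed $C^k$ norm on bounded sets, the return map is
$$u'=u\pm\frac\varepsilon w\sin2\pi\xi+o(1),\qquad \xi'=\xi-n+\nu+u'^2+o(1).\tag{13}$$

If $n/n_o$ is small, Lemma 4 gives a shearless torus with winding number $\omega_N$. It lies near the level $H=1$, and its $S$-image lies near $H=-1$. So both are outer tori. This proves (a).

### C. Nonexistence above the threshold

By consequence 2 above and (6), the oscillation of $\tau$ on a window is at least of order $\varepsilon^2/(hr^{13})$. Put $r_*=c(\varepsilon^2/h)^{1/13}$, with $c$ so small that every window with $r\le2r_*$ is good. Then $1/(hr_*)\asymp n_o$, and
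$$\varepsilon\ll r_*^6\ll r_*^4\ll\varepsilon^{1/2}.$$

Suppose $\Gamma$ is an invariant circle with $n/n_o$ large. From $\omega\le a\le1$ we get $-2\pi/(nh)\le\mu\le0$, so $\mu$ is exponentially small. The angle $\theta$ never increases.

Cut an orbit on $\Gamma$ at the lines $\theta\in\pi/2+\pi\mathbb Z$. Some piece has at least $n/2-1$ steps. Replacing $\Gamma$ by $S\Gamma$ if necessary, we may assume this piece runs from $\pi/2$ to $-\pi/2$.

Such a piece has only $O(1/h)$ steps unless it starts near $\gamma$. For large $|Y|$ this is immediate, and for bounded $Y$ it follows by comparison with the flow at $\mu=0$. So the orbit has come through the incoming chart, at some small energy $E_0$. By (6) and Lemma 3, either $|E_0|+|\mu|<\varepsilon^2$ or $r(E_0,\mu)\le C/(nh)$. In both cases $r(E_0,\mu)\le r_*$.

Apply Lemma 5 to a sequence of windows that moves from $E_0$ to $E\approx2r_*^6$ and then stays there. All of these windows are good. The resulting orbit eventually completes each revolution in at most $C/(hr_*)$ steps. Hence $n\le Cn_o$, which proves (b). ∎

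### D. Renormalization

Equation (13) bears on the question left open in Ref. [5].

**Theorem 3.** *For any $a',b'>0$ there are parameters $(a_N,b_N)\to(1,0)$, with $a_N<1$, at which the rescaled return map near $E_1$ converges to the SNM with parameters $(a',b')$. The convergence is $C^\infty$ on compact sets. A winding number $\omega'$ of the return map corresponds to $\omega=1-1/(N+1+\omega')$.*

*Moreover, let $h\to0$ with $N/n_o(h)$ tending to a small positive constant. Then the outer tori of Theorem 2(a) can be chosen to converge, after rescaling, to a central shearless torus of an SNM, with winding number $g$.*

*Proof.* As $nh\to\infty$, Eq. (6) sharpens (12) to $\varepsilon/w=(C_0+o(1))(n/n_o)^{13/2}$, with a constant $C_0>0$. Choose $h$ so that $C_0(N/n_o)^{13/2}=b'\sqrt{a'}$. Choose $\mu$ so that $T_1=h(N+1+a')$.

Put $y=u/\sqrt{a'}$, and put $x=-\xi$ or $x=\frac12-\xi$ according to the sign in (13). Then (13) becomes
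$$y'=y-b'\sin2\pi x+o(1),\qquad x'=x+(N+1)+a'(1-y'^2)+o(1).$$
This holds in any prescribed $C^k$ norm. Letting $k$ grow slowly with $N$ gives $C^\infty$ convergence.

For the last assertion, the families (13) converge in the same way to a family of SNMs to which Lemma 4 applies. So their shearless tori converge to the shearless torus of the limit family. The crossing argument of Sec. III B shows that one torus of the limit family is symmetric, and hence shearless. By the uniqueness in Lemma 4, it is that limit. ∎

## V. Splitting of the separatrices

We now prove Proposition 2. The use of an inner equation near the singularity is Lazutkin's idea [16]. Positivity of a formal solution was used for other maps by Suris and by Gelfreich and Sauzin [21].

### A. Nearly periodic functions

**Lemma 6.** *Let $f$ be holomorphic on the rectangle $|\operatorname{Re}\xi|\le2$, $y_1\le\operatorname{Im}\xi\le y_2$. At height $y$, let $M(y)$ be the maximum of $|f|$ and $M_1(y)$ the maximum of $|f(\xi+1)-f(\xi)|$. If $|\operatorname{Re}\xi|\le\frac32$ and $y=\operatorname{Im}\xi\in[y_1+1,y_2-1]$, then*
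$$|f'(\xi)|\le C\int_{y_1}^{y_2}e^{-2\pi|y-y'|}M_1(y')\,dy'+C\sum_{i=1,2}e^{-2\pi|y-y_i|}M(y_i).$$

*Proof.* Integrate $\pi^2f(\zeta)/\sin^2\pi(\zeta-\xi)$ around the subrectangle $|\operatorname{Re}(\zeta-\xi)|\le\frac12$. The residue is $f'(\xi)$. On both vertical sides the kernel equals $\pi^2/\cosh^2\pi(y'-y)$. ∎

Consider the change of charts on a homoclinic connection, in the variables $(t,E)$ with $t=h\xi$. It is holomorphic and close to the identity for $|\operatorname{Im}t|\le0.95\sigma$. Its difference from the identity vanishes at $\xi=0$, and is $1$-periodic in $\xi$ up to a negligible error.

By Lemma 6 this difference is $O(e^{-1.9\pi\sigma/h})$ for bounded $\xi$. Cauchy's estimates in $(E,\mu)$ now give all of (4), except for the value of the kick at $E=0$, $\mu=\mu_*$.

On a heteroclinic connection the strip is twice as wide. The change of charts sends $(0,E)$ to some $(0,E'(E))$. The same argument shows that it equals $(\xi,E'(E))+O(\varepsilon^{9/5})$. Its Jacobian is $-1$, so $dE'/dE=-1+O(\varepsilon^{3/2})$. Setting $\delta=-E'(0)/2=H(A)+O(h^2)$ gives (3).

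### B. The inner limit

From now on $\mu=\mu_*=\mu_0+O(h^2)$ and $X^\pm(t)=\Phi^\pm(t/h,0)$. Near $t=i\sigma$ use
$$s=\frac\sigma h+i\xi,\qquad v=h^{1/2}Y,\qquad z=-\tfrac12h^{3/2}e^{i\theta}.$$
One step of $F$ is $s\mapsto s+i$, and it reads
$$v_1=v-\frac i2\Big(z-\frac{h^3}{4z}\Big),\qquad z'=ze^{i(h\mu-v_1^2)},\qquad v'=v_1-\frac i2\Big(z'-\frac{h^3}{4z'}\Big).\tag{14}$$
Put
$$v_*=\sqrt{3/(2s)},\qquad z_*=v_*/(2s),\qquad \chi=\big(\ln(v/v_*),\ \ln(z/z_*)\big).$$
Along $\gamma$, conservation of energy gives $\dot Y^2=-\frac19Y^6(1+O(Y^{-2}))$ and $e^{i\theta}=-\frac23Y^3(1+O(Y^{-2}))$. Integrating, $\chi_\gamma=O(hs)$.

We claim that, for $s_0$ large and $d_0$ small,
$$|\chi_{X^-}-\chi_\gamma|\le C|s|^{-2}\qquad\text{when }\operatorname{Im}s\le3,\quad s_0\le|s|\le d_0/h.\tag{15}$$

To prove this, use the coordinates $(\ln v,\ln z)$. The map (14) is a symmetric splitting of the flow into two vector fields, each $O(1/|s|)$ on a unit polydisc around $\gamma$. Its local error is therefore $O(|s|^{-3})$. This also absorbs the effect of $\mu_*-\mu_0$.

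Within distance $1/|s|$ of $\gamma$, its derivative is
$$I+\frac is\begin{pmatrix}1/2&-1/2\\-3&0\end{pmatrix}+O(h+|s|^{-2}).$$
The matrix has eigenvalues $3/2$ and $-1$. Also $\operatorname{Re}(i/s)\le3/|s|^2$. So in the maximum norm of an eigenbasis, the derivative has norm at most
$$\frac{|s|}{|s+i|}\big(1+C(h+|s|^{-2})\big).$$
Let $\eta$ be $|s|$ times the distance to $\gamma$. As long as $\eta\le1$, one step gives
$$\eta_{\rm new}\le\big(1+C(h+|s|^{-2})\big)\,\eta+C|s|^{-2}.$$
We start at $\operatorname{Re}t=-d_0$ with $\eta=O(h)$ and take $O(1/h)$ steps. Summation gives $\eta\le C/|s|$, which is (15).

The same bounds show that derivatives of the iterates grow at most like a power of $1/h$. So $X^-(t+h)=FX^-(t)$ still holds up to a negligible error. The corresponding statements for $X^+$, and near $-i\sigma$, follow by reversibility and reality.

By Montel's theorem, $\chi_{X^-}$ has limit points as $h\to0$. They are $O(s^{-2})$ and solve (14) with $h=0$. Only one such solution exists. Indeed, the derivative bound shows that the difference $\Delta$ of two of them satisfies
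$$|s\Delta(s)|\le C|s-ij|\,|\Delta(s-ij)|\to0\qquad(j\to\infty).$$
So $\chi_{X^-}\to\chi^-$ for $\operatorname{Im}s<3$, and likewise $\chi_{X^+}\to\chi^+$ for $\operatorname{Im}s>-3$. These limits are the same in cases m and o.

The limit equation is invariant under $(v,z)(s)\mapsto(iv(-s),-iz(-s))$. Uniqueness therefore gives
$$\chi^+(s)=\chi^-(-s).\tag{16}$$

### C. The first harmonic

Let $D=X^+-X^-$, with its size measured in the coordinates $(\theta,\ln Y)$. Work on the rectangle $|\operatorname{Re}\xi|\le2$, $|\operatorname{Im}\xi|\le y_0=\sigma/h-s_0$. There $|D|\le1$ and $D(0)=0$. Up to a negligible error,
$$|D(\xi+1)-D(\xi)|\le\frac C{s_0}|D(\xi)|.$$

Let $M_*$ be the supremum of $|D|\exp[\frac{3\pi}2(y_0-|\operatorname{Im}\xi|)]$. Apply Lemma 6, integrate from $0$, and use the displayed inequality to reach $|\operatorname{Re}\xi|\le2$. This gives $M_*\le C(1+M_*/s_0)$. Fix $s_0$ so large that $M_*$ is bounded. Then, in the upper half of the rectangle,
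$$|D|\le Ce^{-\frac{3\pi}2\operatorname{Re}s}.\tag{17}$$

Define $W=h^{3/2}\det(\dot X^-,D)$, with the determinant taken in $(\theta,Y)$. Since $F$ preserves area, only the quadratic remainder of $F(X^+)-F(X^-)$ contributes to the change of $W$ in one step. We have $Y=O(h^{-1/2})$, while $\dot\theta$ and $\dot Y/Y$ are $O(1/h)$. Hence
$$W=O\big(e^{-\frac{3\pi}2\operatorname{Re}s}\big),\qquad W(\xi+1)-W(\xi)=O\big(e^{-3\pi\operatorname{Re}s}\big).\tag{18}$$

At fixed $s$, $W$ converges to
$$W_\infty=(v^+-v^-)\,\partial_s\ln z^--(\ln z^+-\ln z^-)\,\partial_sv^-,$$
which also obeys (18). Apply Lemma 6 to $e^{2\pi s}W_\infty$, and send the far end of the rectangle to infinity. The derivative of this function is $O(e^{-\pi\operatorname{Re}s})$. So, for some constant $c_0$,
$$W_\infty=c_0e^{-2\pi s}+O\big(e^{-3\pi\operatorname{Re}s}\big).\tag{19}$$

Next apply Lemma 6 to
$$f=W-e^{-2\pi\sigma/h}\big(c_0e^{-2\pi i\xi}+\bar c_0e^{2\pi i\xi}\big)$$
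on $|\operatorname{Im}\xi|\le\sigma/h-s_1$, with $s_1\ge s_0$ fixed. By (18) and (19), for bounded $\xi$,
$$|f'|\le e^{-2\pi\sigma/h}\big(Ce^{-\pi s_1}+o(1)\big).$$
Since $s_1$ is arbitrary, $f'=o(e^{-2\pi\sigma/h})$.

Now $W(0)=0$. Also, $X^+(t)=RX^-(-t)$ implies that $W$ is odd, up to terms quadratic in $D$ and $\dot D$. By Sec. V A those terms are $O(\varepsilon^{3/2})$. Hence $c_0$ is imaginary, and
$$W=e^{-2\pi\sigma/h}\big(\pm2|c_0|\sin2\pi\xi+o(1)\big).$$
The charts have Jacobian $\pm1$ in $(t,E)$, so the kick at $E=0$ is $\pm h^{-3/2}W+O(\varepsilon^{3/2})$. This is (4) with $\Theta=2|c_0|$, provided $c_0\ne0$. (The error bounds used so far involve only the exponential rate of $\varepsilon$, not $\Theta$.)

### D. The constant does not vanish

Suppose $c_0=0$. Let $f=(\ln z^+-\ln z^-)/\partial_s\ln z^-$. By (19), the difference of the two limit solutions is $f$ times the tangent vector $\partial_s(\ln z^-,v^-)$, up to $O(s^Ce^{-3\pi s})$. The tangent vector solves the linearized equation exactly, so
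$$f(s+i)-f(s)=O(s^Ce^{-3\pi s}).$$
As before, Lemma 6 shows that $e^{2\pi s}f$ is bounded. Since $\partial_s\ln z^-\sim-3/(2s)$,
$$\ln z^+-\ln z^-=O(e^{-2\pi s}/s)\qquad(s\to+\infty).\tag{20}$$

Consider the function equal to $\chi^+$ in the upper half-plane and $\chi^-$ in the lower one, for $|s|\ge s_1$. It tends to zero at infinity. By (16) and (17), its jump across the real axis is odd and exponentially small.

Write it as a Cauchy integral over the circle $|s|=s_1$ and the two real half-lines, and expand the kernel in $1/s$. This shows that $\chi^-$ has an asymptotic power series in a sector around the negative imaginary axis. Write
$$\ln(z^-/z_*)\sim\sum_{j\ge2}\ell_js^{-j}.$$
The coefficients are moments of the jump, plus a contribution from the circle. So (20) gives
$$|\ell_j|\le Cs_1^j+C\,\frac{(j-2)!}{(2\pi)^j}.\tag{21}$$

On the other hand, put $q(s)=v^-(s-\frac i2)-\frac i2z^-(s-\frac i2)$, so that $q/v_*\sim1+\sum_{j\ge2}q_js^{-j}$. At $h=0$, Eq. (14) says
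$$q(s+\tfrac i2)-q(s-\tfrac i2)=-iz(s),\qquad \ln z(s+\tfrac i2)-\ln z(s-\tfrac i2)=-iq(s)^2.$$
As formal series, these equations are
$$-\partial_sq=\mathcal Bz,\qquad-\partial_s\ln z=\mathcal B(q^2),\qquad \mathcal B=\frac{\partial_s/2}{\sin(\partial_s/2)}=1+\sum_{k\ge1}b_k\partial_s^{2k},$$
where $b_k=2(1-2^{1-2k})\zeta(2k)(2\pi)^{-2k}\ge(2\pi)^{-2k}$.

Comparing coefficients gives
$$(2j+1)q_j=\ell_j+P_j,\qquad j\ell_j=3q_j+Q_j.$$
Here $P_j$ and $Q_j$ are polynomials with nonnegative coefficients in the $q_i,\ell_i$ with $i<j$. The term $3/(2s)$ of $q^2$ contributes $\frac32b_k(2k)!$ to $Q_{2k}$.

The determinant of this system is $(2j+3)(j-1)>0$. By induction, all $q_j$ and $\ell_j$ are nonnegative. Therefore
$$\ell_{2k}\ge\frac{Q_{2k}}{2k}\ge\frac{(2k-1)!}{(2\pi)^{2k}},$$
which contradicts (21) for large $k$. Thus $c_0\ne0$, and Proposition 2 is proved. ∎

## VI. Conclusion

We have located the breakup of central meanders and outer shearless tori with winding number $[0,1,N,1,1,\ldots]$ for all large $N$. The tail of ones may be replaced by any fixed Diophantine tail without changing the displayed terms of (1) and (2).

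The two laws differ because the tori are slowed down in different ways. The meander lingers near saddles, where the passage time is logarithmic in the distance. The outer tori linger near a parabolic point, where it is a power of the distance. As a result $b_o(N)/b_m(N)\to\infty$, although the outer tori break first at $N=11$ [5].

Theorem 3 gives the coordinate change suggested in Ref. [5], in the limit of large $N$. After one renormalization the outer torus becomes a symmetric torus of the SNM, with golden winding number when $g=(\sqrt5-1)/2$.

The results are asymptotic. The constants $h_0$ and $C$ have not been computed, so the theorems make no claim about $N=11$ itself. They also leave open what happens between the bounds (a) and (b). In particular, at fixed $N$ the return map is only approximately symmetric. Whether the remaining asymmetry changes the residue behavior at criticality is still unknown.

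## Appendix: Basic definitions

An *invariant circle* is an invariant Jordan curve that winds once around the cylinder. No smoothness or graph property is assumed. All of its orbits have the same *winding number* $\omega=\lim x_j/j$, with $x$ lifted to $\mathbb R$.

A number $g$ is *Diophantine* if $|kg-l|\ge c|k|^{-C}$ for all integers $k\ne0$ and $l$. A *torus* is an invariant circle with a $C^\infty$ embedding $K$ that conjugates the map to a Diophantine rotation.

Along a torus there is a smooth unimodular frame, with first vector $K'$, in which the derivative of the map is a constant matrix $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$. The torus is *shearless* if $m=0$. Equivalently, the derivatives of all iterates are uniformly bounded along it.

An $S$-invariant torus is shearless. Indeed, $S$ commutes with the irrational rotation, so it acts on the torus as a rotation. It reverses area, so in this frame $DS$ is triangular with diagonal $(1,-1)$. Commutation with the $j$th iterate gives $jm=-jm+O(1)$, and so $m=0$.

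Any two $S$-invariant circles intersect, so such a torus is also $R$-invariant. Our term *central* therefore agrees with that of Ref. [5].
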